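\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\renewcommand{\abstractname}{\hfill}

\begin{center}
\LARGE \bf Lifetime of particles with zero or negative energy near a rotating black hole
\end{center}

\begin{abstract}
We study how long a massive particle, free or accelerated, can keep a zero or
negative energy outside a Kerr black hole with mass $M$ and angular
momentum~$aM$.
We show that the proper time of such a free particle is less than
$\sqrt2\,\pi a$ and that this constant cannot be reduced.
We obtain the corresponding sharp bound for particles with bounded acceleration.
For every value of the spin, we reduce the greatest lifetime of a free particle
to an explicit family of zero-energy geodesics, and we find exactly the
threshold acceleration needed to keep a nonpositive energy forever.
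\end{abstract}

\section{\large Introduction}

It is well known that the energy of a particle in the ergosphere of a Kerr
black hole can be negative, which makes the Penrose process
possible~\cite{Penrose}.
Geodesics with negative energy come out of the horizon and return to
it~\cite{Contopoulos,GPV}, and they do so in a finite proper time~\cite{GPV}.
Grib and Pavlov~\cite{GP} proved the same for zero energy.
They also showed that the energy is negative exactly when the angular velocity
is below a certain function of position.
These results were extended to equatorial geodesics of a class of axially
symmetric black holes in~\cite{Zasl15,Zasl16,VS}, and the types of radial
geodesic motion in the Kerr metric were classified in~\cite{CLL}.
All these statements concern free particles, and the finiteness in~\cite{GPV,GP}
is proved for each geodesic separately.
To our knowledge, neither a bound common to all these geodesics nor a version
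for particles subject to forces has been given.

Here, we consider arbitrary timelike worldlines along which the energy is
nonpositive, with no restriction to the equatorial plane.
We prove that a geodesic of this kind lasts less than $\sqrt2\,\pi a$, and we
give an explicit bound for all worldlines with acceleration at most
$\alpha<1/(\sqrt2\,a)$.
Both bounds are sharp at $a=M$ (Statement~1).
We show that a nonequatorial geodesic crosses the equatorial plane at most once
(Statement~2).
We use this to express the greatest lifetime at each $a$ through elliptic
integrals and to find its asymptotic forms (Statements~3 and~4).
Finally, for each $a$ we find the exact acceleration up to which the fall to
the horizon remains unavoidable (Statement~5).

All particles are test particles, and the units are such that $G=c=1$.

\section{\large Worldlines in the Kerr metric}

We write the Kerr metric with $0<a\le M$ in the Boyer--Lindquist coordinates as
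\begin{equation}\label{Kerr}
ds^2=\frac{\Delta}{\rho^2}\,(dt-a\sin^2\!\theta\,d\varphi)^2
-\frac{\sin^2\!\theta}{\rho^2}\,(a\,dt-L^2d\varphi)^2
-\rho^2\left(\frac{dr^2}{\Delta}+d\theta^2\right),
\end{equation}
where $\rho^2=r^2+a^2\cos^2\!\theta$, $L^2=r^2+a^2$, and $\Delta=L^2-2Mr$.
The horizon is at $r_H=M+\delta$ with $\delta=\sqrt{M^2-a^2}$.
For $r>r_H$, we set
$$
x=r-M,\quad w=\sqrt\Delta=\sqrt{x^2-\delta^2},\quad \mu=\frac xw\ge1,\quad
s=\sin^2\!\theta,\quad c=\cot\theta,
$$
and we introduce a radial coordinate $y$ by $dy=dr/w$.
Then $\partial_y r=w$ and $\partial_y w=x$.
The ergosphere is the region $0<w<a\sin\theta$.
There $r<2M$, and we define
\begin{equation}\label{kgh}
k=\frac{w}{a\sin\theta}<1,\qquad \gamma=\frac1{1-k^2},\qquad h=\gamma-1 .
\end{equation}

By a worldline we mean a future-directed timelike curve in the region $r>r_H$
whose four-velocity $u^i$ is locally Lipschitz.
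A dot denotes the derivative with respect to the proper time~$\tau$.
The four-acceleration is $A^i$, its magnitude is $|A|$, and relations
containing it are understood almost everywhere.
The energy and the angular momentum projection per unit mass are $E=u_t$ and
$J=-u_\varphi$.
They need not be constant if $A^i\ne0$.
From~(\ref{Kerr}), we have
$$
E=\frac{2Mras}{\rho^2}\;\dot t\left(\frac{d\varphi}{dt}-\Omega_0\right),
\qquad \Omega_0=\frac{a^2s-\Delta}{2Mras}.
$$
The condition $E\le0$ is thus the angular velocity criterion
$d\varphi/dt\le\Omega_0$ of~\cite{GP}.

Following Carter~\cite{Carter}, we use the quantities
$$
P=L^2E-aJ,\quad B=aE\sin\theta-\frac J{\sin\theta},\quad
p_y=\rho^2\dot y,\quad p_\theta=\rho^2\dot\theta .
$$
In the orthonormal frame displayed in~(\ref{Kerr}), the four-velocity has the
components $(P/w,\,p_y,\,p_\theta,\,B)/\rho$.
Hence $P>0$ and
\begin{equation}\label{shell}
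V\equiv\frac{P^2}{w^2}-B^2=\rho^2+p_y^2+p_\theta^2,\qquad
\rho^2E=P-aB\sin\theta .
\end{equation}
The equations of motion for $j=y,\theta$ are
$\rho^2\dot p_j=\frac12\partial_j(V-\rho^2)+\rho^4A^j$, with the derivative
taken at fixed $E$ and $J$. Explicitly,
\begin{align}
\rho^2\dot p_y&=\frac{2rEP}{w}-\mu\,(V+B^2)-rw+\rho^4A^y,\label{py}\\
\rho^2\dot p_\theta&=cB\,(B-2aE\sin\theta)+a^2sc+\rho^4A^\theta.\label{pth}
\end{align}
We also set
\begin{equation}\label{KW}
K=p_\theta^2+B^2+a^2\cos^2\!\theta,\qquad W=r^2+K=\rho^2+p_\theta^2+B^2 .
\end{equation}
The quantity $K$ is constant on geodesics~\cite{Carter}.

Let $E\le0$.
The particle is then off the axis, where $\rho^2E=P>0$, and~(\ref{shell})
gives $B\ge kP/w>0$.
Because $B<P/w$, we have $k<1$, so the particle is in the ergosphere.
Squaring gives $B^2\ge k^2(V+B^2)$. Therefore,
\begin{equation}\label{basic}
E\le0\ \ \Rightarrow\ \ B>0,\quad B^2\ge hV,\quad W\ge\gamma\rho^2,
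\end{equation}
and $B^2=hV$ if $E=0$.

\section{\large The proper time of motion in the ergosphere}

By~(\ref{shell}) and~(\ref{KW}), $P^2/w^2-p_y^2=W$.
We can thus define a radial rapidity $\eta$ and an angle
$\psi\in(-\pi/2,\pi/2)$ by
\begin{equation}\label{eta}
P=w\sqrt W\cosh\eta,\qquad p_y=\sqrt W\sinh\eta,\qquad \sin\psi=\tanh\eta .
\end{equation}
Then $\cos\psi=1/\cosh\eta$ and $d\psi=d\eta/\cosh\eta$.
On a geodesic, $\rho^2\,d\sqrt W/d\tau=rw\sinh\eta$, and
substituting~(\ref{eta}) in~(\ref{py}) gives
\begin{equation}\label{etageo}
\dot\eta=\frac{2rE}{\rho^2}-\Gamma\cosh\eta,\qquad
\Gamma=\frac{\mu W+rw}{\rho^2\sqrt W}.
\end{equation}

A force adds to the geodesic evolution a motion of $u^i$ along the unit
hyperboloid with speed~$|A|$.
We write the frame components of $u^i$ as
$(C\cosh\eta,\,C\sinh\eta,\,\mathbf u_\perp)$, where
$C^2=1+\mathbf u_\perp^2=W/\rho^2$.
The line element of the hyperboloid is
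$$
C^2d\eta^2+d\mathbf u_\perp^2-dC^2\ \ge\ C^2d\eta^2+dC^2/C^2 .
$$
The force therefore changes each of $\eta$ and $\ln C$ at a rate of at
most~$|A|$.
For any worldline with $E\le0$, we obtain
\begin{equation}\label{master}
\dot\eta\le|A|-\Gamma\cosh\eta,\qquad |\dot K|\le2|A|\,W .
\end{equation}

We now bound $\Gamma$ from below. Let $v=w/a<1$.
Because $x^2-M^2v^2=\delta^2(1-v^2)\ge0$, we have $va/x\le vM/x\le1$, and hence
$$
\frac{v^2\rho^2}{x^2}\le(1+v)^2+\cos^2\!\theta=Z^2-s,\qquad
Z=\sqrt{2+2v+v^2}.
$$
Using $W\ge\gamma\rho^2$ and $s+Z^2v^2/s\ge2Zv$, we find
\begin{equation}\label{Gamma}
\frac1\Gamma<\frac{\rho}{\mu\sqrt\gamma}
\le a\sqrt{(Z^2-s)\Bigl(1-\frac{v^2}{s}\Bigr)}
\le a\,(Z-v)<\ell,\qquad \ell\equiv\sqrt2\,a .
\end{equation}
The last step holds because $Z-v$ strictly decreases from the value $\sqrt2$
at $v=0$. This leads to the following statement.

\medskip
{\bf Statement 1}.
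{\it Let $E\le0$ along a worldline of proper duration $\tau$. Then
\begin{equation}\label{fuel}
\tau<\sqrt2\,a\left(\pi+\int|A|\,d\tau\right)
\end{equation}
whenever the integral is finite.
In particular, $\tau<\sqrt2\,\pi a$ for a free particle.
If $|A|\le\alpha<1/(\sqrt2\,a)$, then
\begin{equation}\label{Talpha}
\tau<T_\alpha\equiv
\frac{2\sqrt2\,a\,\arccos(-\sqrt2\,a\alpha)}{\sqrt{1-2a^2\alpha^2}} .
\end{equation}
For $a=M$ and each such $\alpha$, including $\alpha=0$, the number $T_\alpha$
is the exact supremum of $\tau$.}

\medskip
{\bf Proof.}
From~(\ref{master}) and~(\ref{Gamma}), we have $\dot\psi<|A|-1/\ell$.
The angle $\psi$ can decrease by at most $\pi$, which gives~(\ref{fuel}).
If $|A|\le\alpha<1/\ell$, then $-\dot\eta>\ell^{-1}\cosh\eta-\alpha>0$, and
$$
\tau<\int_{-\infty}^{\infty}\frac{d\eta}{\ell^{-1}\cosh\eta-\alpha}=T_\alpha .
$$

To prove sharpness, let $a=M$, so that $\mu=1$ and $r=M+w$.
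We apply the acceleration with the frame components
$\alpha\,(\sinh\eta,\cosh\eta,0,0)$.
It adds $\alpha/C$ to $\dot\eta$ and does not act on $\mathbf u_\perp$, so $K$
remains constant.
At $\tau=0$, we take $\eta=0$, $\theta=\epsilon$, $p_\theta=0$, and
$B=a\sin\epsilon$, with a small $\epsilon>0$.
Then $K=a^2$, $W=L^2$, and $p_\theta^2+B^2=a^2s$ at all times.
The motion is governed by~(\ref{pth}) with $A^\theta=0$ and by
\begin{gather*}
\rho^2\dot w=wL\sinh\eta,\qquad \rho^2\dot\theta=p_\theta,\qquad
\rho^2\dot B=c\,(2aE\sin\theta-B)\,p_\theta,\\
\rho^2\dot\eta=2rE-\Bigl(L+\frac{rw}L\Bigr)\cosh\eta+\frac{\alpha\rho^3}{L},
\qquad \rho^2E=wL\cosh\eta-aB\sin\theta .
\end{gather*}
This system is smooth at $w=0$, and we first consider its solution with
$w\equiv0$.
Differentiating the last relation shows that $E$ is constant on this solution,
with the negative value $-a^2\sin^2\!\epsilon/\rho^2(0)$.
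Because $|\dot\theta|\le\theta/M$, we have
$\epsilon e^{-|\tau|/M}\le\theta\le\epsilon e^{|\tau|/M}$.
As $\epsilon\to0$, the equation for $\eta$ therefore tends, on bounded time
intervals, to $\dot\eta=\alpha-\ell^{-1}\cosh\eta$.
The solution of the latter with $\eta(0)=0$ exists for $|\tau|<T_\alpha/2$.

Given $T<T_\alpha$, we can hence fix $\epsilon$ such that the solution with
$w\equiv0$ exists for $|\tau|\le T/2$.
By continuous dependence on the initial data, the solution with a sufficiently
small $w(0)>0$ exists on the same interval and has $w>0$ and $E<0$ there.
It is a worldline of duration $T$ with $|A|=\alpha$.
The statement is proved.

\medskip
We note that a worldline with $E\le0$, bounded acceleration, and finite
duration must tend to the horizon in any direction in which it has no endpoint
in $r>r_H$.
Indeed, $W$ is bounded by~(\ref{master}), and
$\rho^2|\dot r|\le P\le aB\le a\sqrt W$, so $r$ has a limit.
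If this limit exceeded $r_H$, the four-velocity would be bounded and there
would be an endpoint.
Statement~1 thus extends the theorem of~\cite{GPV,GP} on massive particles to
accelerated motion.

For a rocket, $\int|A|\,d\tau$ does not exceed the logarithm of the ratio of
its initial and final masses.
By~(\ref{fuel}), the mass ratio needed to keep $E\le0$ grows at least
exponentially with the proper time.
We also note that at $a=M$, the length $\ell$ is the curvature radius, at the
poles, of the two-dimensional anti-de Sitter part of the near-horizon metric of
Bardeen and Horowitz~\cite{BH}.
The worldlines constructed above lie near the poles of this throat.

\section{\large The longest geodesics with zero or negative energy}

We consider a timelike geodesic with $E\le0$, continued in both directions up
to the horizon.
Because $\eta$ decreases, $r$ rises to a single maximum $r_0$ and then falls.
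We use the Mino time~\cite{Mino}, $d\xi=d\tau/\rho^2$, and let $\Xi$ denote its
total increment.
We set $n_1=\sqrt{r_H^2+K}$ and $n_2=2r_H|E|$.
Equation~(\ref{etageo}) gives
$-d\psi/d\xi\ge n_1+n_2\cos\psi\ge n_1+n_2\cos^2\psi$, whence
\begin{equation}\label{Xi}
\Xi\le\frac{\pi}{\sqrt{n_1(n_1+n_2)}} .
\end{equation}

We compare this with the period of the polar motion.
From $-aJ=P+L^2|E|$, we see that $J<0$ and $|J|>a|E|$.
Hence $B=|J|/\sin\theta-a|E|\sin\theta$ is a positive decreasing function
of~$s$.
The function $p_\theta^2=K-a^2\cos^2\!\theta-B^2$ then increases with $s$ and
has a single zero $s_0=\sin^2\!\theta_0$, where $0<\theta_0\le\pi/2$.
Factoring out this zero gives $s\,p_\theta^2=(s-s_0)N$, with
\begin{equation}\label{N}
N=\frac{J^2}{s_0}+a^2(1-E^2)\,s>0 .
\end{equation}
We can thus write $\cos\theta=\cos\theta_0\cos\chi$, where $d\chi/d\xi=\sqrt N$.
Because $s_0\le s\le1$, $B^2(\theta_0)\le K$, and $a\le r_H$, we have
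$$
N\le a^2+\frac{J^2}{s_0}-a^2E^2s_0
=a^2+B^2(\theta_0)+2a|E|B(\theta_0)\sin\theta_0\le n_1(n_1+n_2).
$$
By~(\ref{Xi}), $\chi$ ranges over an open interval of length at most $\pi$.
The same calculation holds for photons if we omit the terms due to the rest
mass: then $W=K=p_\theta^2+B^2$, $n_1=\sqrt K$, and $N=J^2/s_0-a^2E^2s$.
We have proved the following statement.

\medskip
{\bf Statement 2}.
{\it A timelike or null geodesic with $E\le0$ that does not lie in the
equatorial plane crosses this plane at most once between leaving the horizon
and returning to it.}

\medskip
Through each point $(r_0,\theta_0)$ of the ergosphere, there passes a timelike
geodesic with $E=0$ that has $\dot r=\dot\theta=0$ at this point.
We call it the reference geodesic.
Values at the point $(r_0,\theta_0)$ are marked by the index~$0$.
By~(\ref{shell})--(\ref{basic}), the reference geodesic has
\begin{equation}\label{J0}
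W_0=\gamma_0\rho_0^2,\qquad J_0^2=s_0h_0\rho_0^2=\Delta_0W_0/a^2 .
\end{equation}
The radial equation $(dr/d\xi)^2=R\equiv P^2-\Delta W$ and
function~(\ref{N}) take on it the forms
$$
R_0(r)=(\Delta_0-\Delta)\,W_0+\Delta\,(r_0^2-r^2),\qquad
N_0=\frac{J_0^2}{s_0}+a^2s=\nu^2-a^2\cos^2\!\theta,
$$
where $\nu^2=a^2+h_0\rho_0^2$.
Its proper duration is therefore
\begin{equation}\label{tau0}
\tau_0(r_0,\theta_0)=2\int_{r_H}^{r_0}\frac{r^2dr}{\sqrt{R_0}}
+2a^2\cos^2\!\theta_0\int_0^{\xi_0}{\rm cd}^2(\nu\xi)\,d\xi,\qquad
\xi_0=\int_{r_H}^{r_0}\frac{dr}{\sqrt{R_0}},
\end{equation}
where ${\rm cd}$ is the Jacobi elliptic function with modulus
$a\cos\theta_0/\nu$.

\medskip
{\bf Statement 3}.
{\it Let a timelike geodesic with $E\le0$ have the radial and polar turning
values $r_0$ and $\theta_0$ defined above.
Then $(r_0,\theta_0)$ is in the ergosphere, and the proper duration of the
geodesic is at most $\tau_0(r_0,\theta_0)$.
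Hence, for every $a$, the supremum $T(a)$ of the lifetimes of free particles
with $E\le0$ equals the supremum of function~(\ref{tau0}) over the ergosphere.}

\medskip
{\bf Proof.}
The constants $E$ and $J$, together with $p_y=p_\theta=0$, define a
future-directed unit vector at $(r_0,\theta_0)$, whether or not the geodesic
passes through this point.
By~(\ref{basic}), the point is in the ergosphere and $W(r_0)\ge W_0$.
Because $E\le0$, we have $P(r)\ge P(r_0)>0$ for $r_H\le r\le r_0$.
Using $P^2(r_0)=\Delta_0W(r_0)$, we obtain
\begin{equation}\label{RR}
R(r)\ge(\Delta_0-\Delta)\,W(r_0)+\Delta\,(r_0^2-r^2)\ge R_0(r).
\end{equation}
In particular, $\Xi\le2\xi_0$.
Moreover, $|J|\ge P(r_0)/a+a|E|\ge|J_0|+a|E|$, and hence
\begin{equation}\label{NN}
N-N_0=\frac{J^2-J_0^2}{s_0}-a^2E^2s\ge0 .
\end{equation}

The proper duration is $\int r^2d\xi+a^2\cos^2\!\theta_0\int\cos^2\!\chi\,d\xi$.
By~(\ref{RR}), the first term does not exceed the first term in~(\ref{tau0}).
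In the second term, we continue $\chi(\xi)$ to all $\xi$ and choose the origin
such that $\chi(0)=0$.
The function $\cos^2\!\chi(\xi)$ is even and periodic, and it decreases on the
first half of its period.
By the proof of Statement~2, $\Xi$ does not exceed this period.
Among all intervals of length $\Xi$, the integral is therefore greatest for
$|\xi|\le\Xi/2$.
On this interval, (\ref{NN}) shows that the phase $\chi_0$ of the reference
geodesic satisfies $|\chi_0|\le|\chi|\le\pi/2$, so
$\cos^2\!\chi\le\cos^2\!\chi_0$.
Because $\Xi\le2\xi_0$, the second term is also bounded by the corresponding
term in~(\ref{tau0}). The statement is proved.

\medskip
Statement~1 gives $T(M)=\sqrt2\,\pi M$.
We now find the behavior of $T(a)$ at both ends of the range of spins.

\medskip
{\bf Statement 4}.
{\it For fixed $M$, we have $T(a)=(2+o(1))\,a$ as $a\to0$, and
\begin{equation}\label{nearext}
\frac{T(a)}M=\sqrt2\,\pi-\bigl(4+o(1)\bigr)\sqrt{\sinh\frac\pi{\sqrt2}}\,
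\left(1-\frac{a^2}{M^2}\right)^{1/4}\quad\text{as}\quad a\to M .
\end{equation}}

{\bf Proof.}
We set $M=1$.
On a reference geodesic, $P$ is constant, and~(\ref{eta}) and~(\ref{etageo})
give
\begin{equation}\label{taupsi}
w\sqrt W=w_0\sqrt{W_0}\,\cos\psi,\qquad
\tau_0=\int_{-\pi/2}^{\pi/2}\frac{d\psi}\Gamma,\qquad
\frac1\Gamma=\frac{\rho^2w\sqrt W}{xW+rw^2}.
\end{equation}
As $a\to0$, we have $r\to2$, $\rho\to2$, $x\to1$, $w\to0$, and $W/W_0\to1$,
uniformly over all reference geodesics. Hence
$$
\tau_0=(4+o(1))\,\frac{w_0}{\sqrt{\gamma_0}}
=(4+o(1))\,a\sin\theta_0\;k_0\sqrt{1-k_0^2}.
$$
The maximum of the leading term is $2a$, reached at $\theta_0=\pi/2$ and
$k_0^2=1/2$.

Now let $\delta\to0$.
We first show that $\tau_0\to\sqrt2\,\pi$ is possible only if
\begin{equation}\label{regime}
s_0\to0,\qquad h_0\to0,\qquad \delta/w_0\to0 .
\end{equation}
Indeed, $w\ge w_0\cos\psi$ by~(\ref{taupsi}), so the bound $1/\Gamma<a(Z-v)$
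forces $w_0\to0$. Then $W/W_0\to1$.
Because $\rho\le\rho_0$ and $\mu\ge\mu_0$, we obtain
$\tau_0\le(\pi+o(1))\rho_0/(\mu_0\sqrt{\gamma_0})$ with
$\rho_0^2=2-s_0+o(1)$, and~(\ref{regime}) follows.

We assume~(\ref{regime}) and set $\varepsilon=s_0+J_0^2/s_0\ge2|J_0|$.
Then $\varepsilon\to0$, $|J_0|=(\sqrt2+o(1))\,w_0$, $w=O(\varepsilon)$, and
$\delta=o(\varepsilon)$.
We have $1/\mu=w/\sqrt{w^2+\delta^2}$ and $w=(1+o(1))\,w_0\cos\psi$ uniformly
in~$\psi$.
The integral of $\cos\psi/\sqrt{\cos^2\psi+d^2}$ over $(-\pi/2,\pi/2)$ is
$\pi-2\arctan d$, and therefore
\begin{equation}\label{muint}
\int_{-\pi/2}^{\pi/2}\Bigl(1-\frac1\mu\Bigr)d\psi=(2+o(1))\,\frac\delta{w_0}.
\end{equation}
Because $\rho^2\Gamma=(\sqrt2+o(1))\,\mu$, the Mino time measured from the
turning point satisfies $|\xi|=|\psi|/\sqrt2+o(1)$.
The polar equation is
$$
\left(\frac{ds}{d\xi}\right)^2=4(1-s)(s-s_0)\Bigl(a^2s+\frac{J_0^2}{s_0}\Bigr).
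$$
Its right-hand side is at most $4(s-s_0)(s-s_0+\varepsilon)$, so
$s-s_0\le\varepsilon\sinh^2\xi$.
The right-hand side then equals this upper bound times $1+o(1)$, so
$s-s_0=\varepsilon\sinh^2\xi+o(\varepsilon)$.
Up to terms $o(\varepsilon)$, we also have $\rho^2=2+2w-s$,
$W=2+2w+\varepsilon-2s_0$, and $rw/\mu=w$. Hence
$$
\frac\mu\Gamma=\sqrt2\left[1-\frac{s-s_0}2-\frac\varepsilon4+o(\varepsilon)\right]
=\sqrt2\left[1-\frac\varepsilon4\cosh(\sqrt2\,\psi)+o(\varepsilon)\right].
$$
Together with~(\ref{taupsi}) and~(\ref{muint}), this gives
$$
\sqrt2\,\pi-\tau_0=(1+o(1))\left[\frac{4\delta}{|J_0|}
+\frac\varepsilon2\sinh\frac\pi{\sqrt2}\right].
$$
Because $\varepsilon\ge2|J_0|$, the bracket is at least
$4\sqrt{\delta\sinh(\pi/\sqrt2)}$.
This value is reached asymptotically for
$s_0=\sqrt2\,w_0=2\sqrt{\delta/\sinh(\pi/\sqrt2)}$, and this choice
satisfies~(\ref{regime}). This proves~(\ref{nearext}).

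\medskip
The longest-lived particles thus move near the equatorial plane of a slowly
rotating black hole but near the axis of an almost extreme one.

\section{\large The acceleration needed to keep a nonpositive energy}

A sufficiently strong force can hold a zero-energy particle at fixed $r$ and
$\theta$, where it rotates with the angular velocity $\Omega_0$.
For this motion, $V=\rho^2$ and $B^2=h\rho^2$, and $A_t=A_\varphi=0$ because
$E$ and $J$ are constant.
Equations~(\ref{py}) and~(\ref{pth}) give $\rho^2A^y=X$ and
$\rho^2A^\theta=-Y$, where
\begin{equation}\label{XY}
X=\gamma\mu+q,\qquad Y=(h+b)\,c,\qquad q=\frac{rw}{\rho^2},\qquad
b=\frac{a^2s}{\rho^2}.
\end{equation}
We denote the magnitude of this acceleration and its infimum over the
ergosphere by
\begin{equation}\label{alphastar}
\mathcal A(r,\theta)=\frac{\sqrt{X^2+Y^2}}{\rho},\qquad
\alpha_*(a)=\inf\mathcal A(r,\theta).
\end{equation}
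We prove that no other motion with $E\le0$, however complicated, can be
maintained with an acceleration bounded by a smaller number.

\medskip
{\bf Statement 5}.
{\it Let $0<a\le M$.
If $\alpha<\alpha_*(a)$, then the proper durations of all worldlines with
$E\le0$ and $|A|\le\alpha$ have a common finite bound.
If $\alpha>\alpha_*(a)$, or if $a<M$ and $\alpha=\alpha_*(a)$, then there is
such a worldline of infinite duration.}

\medskip
{\bf Proof.}
For $a<M$, the product $\gamma\mu$ diverges on the whole boundary of the
ergosphere, so the infimum in~(\ref{alphastar}) is attained.
The circular motions just described therefore prove the second assertion.

By~(\ref{Gamma}), $\mathcal A\ge\gamma\mu/\rho>1/\ell$.
For $a=M$, letting first $w\to0$ and then $\theta\to0$ gives
$\mathcal A\to1/\ell$. Hence
\begin{equation}\label{alphaM}
\alpha_*(a)\ge\frac1{\sqrt2\,a},\qquad \alpha_*(M)=\frac1{\sqrt2\,M},
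\end{equation}
and the first assertion for $a=M$ follows from Statement~1.

Let $a<M$ and $\alpha<\alpha_*$, and suppose that there are arbitrarily long
worldlines with $E\le0$ and $|A|\le\alpha$.
We show that there are then such worldlines defined for all $\tau$, filling a
compact set in the $(y,\theta)$ plane.
We then touch this set from below by a curve from which no such worldline can
turn back.

\smallskip
{\it 1. Worldlines of infinite duration.}
Let $\cosh\eta_1=1+2\alpha\ell$ with $\eta_1\ge0$.
Where $|\eta|\ge\eta_1$, inequalities~(\ref{master}) and~(\ref{Gamma}) give
$\dot\psi\le-1/(2\ell)$.
If $\eta<-\eta_1$ at some instant, then the worldline ends within the time
$\pi\ell$.
If $\eta>\eta_1$, then it began less than $\pi\ell$ earlier.
After pieces of length $\pi\ell$ are removed at the finite ends, we thus have
$|\eta|\le\eta_1$.

On any remaining interval of length $\ell$, (\ref{master}) gives
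$\int\Gamma\,d\tau\le\alpha\ell+2\eta_1$.
We have $\Gamma\ge\delta\sqrt W/(w\rho^2)$, $W\ge M^2$, $w<a$, and
$\rho^2<5M^2$.
Hence $1/w$ and $W$ are bounded at some point of this interval by constants
depending only on $M$, $a$, and $\alpha$. The inequalities
$$
\left|\frac{d\ln w}{d\tau}\right|\le\Gamma\sinh\eta_1,\qquad
\left|\frac{d\ln W}{d\tau}\right|\le\frac{2rw\sinh\eta_1}{\rho^2\sqrt W}+2\alpha
$$
extend such bounds to the whole interval, and $\gamma\le W/\rho^2$ is then also
bounded.
The point $(y,\theta)$ therefore stays in a fixed compact subset of the
ergosphere, and the four-velocity and its derivative are uniformly bounded.

After shifts of $\tau$, $t$, and $\varphi$, the Arzel\`a--Ascoli theorem gives
a limit worldline defined for all real $\tau$.
It has $E\le0$.
It also has $|A|\le\alpha$, because this condition is convex in the second
derivatives and is preserved under their weak convergence.
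Let $\mathcal K$ be the set of all points $(y,\theta)$ on worldlines with these
three properties.
It is nonempty and symmetric under $\theta\to\pi-\theta$.
By the same bounds and the same limit argument, it is a compact subset of the
ergosphere.

\smallskip
{\it 2. A field of slopes.}
Let $0\le\theta\le\pi/2$. We define $\theta_1(y)$ by
$\sin^2\!\theta_1=\min(1,\,wL/a^2)$.
In the ergosphere, $h\ge b$ is equivalent to $a^2s\le wL$.
We also note that
\begin{equation}\label{bb}
2bc\le b+bc^2\le b+2bc^2=\frac{a^2(1+\cos^2\!\theta)}{\rho^2}\le1 .
\end{equation}
On the whole strip $w>0$, $0\le\theta\le\pi/2$, we define a continuous function
$\kappa\ge0$ as follows.
For $wL\ge a^2$, we set $\kappa=0$.
For $wL<a^2$, we let $\kappa(y,\theta)$ be the value of $Y/X$ at the point
$(y,\max(\theta,\theta_1))$, which is in the ergosphere because $wL>w^2$.
We claim that throughout the ergosphere,
\begin{equation}\label{claim}
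\frac{X+\kappa Y}{\rho\sqrt{1+\kappa^2}}\ge\alpha_* .
\end{equation}
For $\theta\ge\theta_1$, the left-hand side equals $\mathcal A$.
For $\theta<\theta_1$, we have $h\ge b$, and $\kappa$ is independent
of~$\theta$.
It suffices to show that $X/\rho$ and $Y/\rho$ do not increase with $\theta$
there.
Using $\partial_\theta h=-2h\gamma c$, $\partial_\theta\ln\rho=-bc$,
$\partial_\theta q=2bqc$, and $\partial_\theta b=2b(1+b)c$, we obtain
\begin{align*}
\rho\,\partial_\theta(X/\rho)&=c\,[\gamma\mu(b-2h)+3bq]\le bc\,(3q-\gamma),\\
\rho\,\partial_\theta(Y/\rho)&=-2c^2[h(1+h)-b(1+b)]-(h+b)[1+(1-b)c^2].
\end{align*}
The second expression is negative because $h\ge b$ and $b\le1$.
The first is nonpositive because $r\ge a+w$ implies
$$
\frac q\gamma\le\frac wr\left(1-\frac{w^2}{a^2}\right)\le\frac{w(a-w)}{a^2}
\le\frac14 .
$$
This proves~(\ref{claim}).

\smallskip
{\it 3. Curvature of the integral curves.}
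We show that every solution $y=f(\theta)$ of $f'=\kappa(f,\theta)$ satisfies
\begin{equation}\label{fpp}
f''\ge-1,
\end{equation}
in the sense that $f+\theta^2/2$ is convex.

In the region $wL<a^2$, $\theta\ge\theta_1$, we set $U=a^2/w^2-1/s$.
Then $\frac12\,d\ln(\rho^2/U)=X\,dy-Y\,d\theta$, so the solutions are the
curves $\rho^2={\rm const}\cdot U$.
Differentiating this equality twice gives
$$
Xf''=\kappa^2\left[\gamma(3\mu^2-1)-\frac{w^2+rx}{\rho^2}\right]
-h-b-(3h-b)c^2 .
$$
The bracket is positive because $w\le x<r$.
Since $h\le b$ here, (\ref{bb}) gives
$Xf''\ge-h-b-2bc^2\ge-\gamma\ge-X$.

In the region $wL<a^2$, $\theta\le\theta_1$, we substitute $a^2s=wL$
in~(\ref{XY}) and find
\begin{equation}\label{kappa}
\kappa^2=\frac{4w^3L\,(a^2-wL)}{D^2},\qquad D=L^2x+rw^2 .
\end{equation}
Because $\partial_y(wL)=D/L$, we have
$$
f''=\frac12\,\partial_y\kappa^2=-\frac{2w^3}D
+\frac{\kappa^2}2\,\partial_y\ln\frac{w^3L}{D^2}.
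$$
Here $w/L\le a^2/L^2\le1/2$ and $D\ge L^2x\ge L^2w$. Therefore,
$$
\frac{2w^3}D\le\frac12,\qquad
\frac{\kappa^2}2\le\frac{2wL(a^2-wL)}{L^4}\le\frac18,\qquad
\frac{\partial_yD}D=\frac{L^2w+4rwx+w^3}D\le\frac{13}4 .
$$
Since $\partial_y\ln(w^3L)\ge3$, we obtain $f''\ge-1/2-7/16>-1$.

For $wL<a^2$, the function $\kappa$ is locally Lipschitz.
Hence $f'$ is locally Lipschitz there, and $f''$ is given almost everywhere by
one of the two expressions above.
Once a solution has $wL\ge a^2$, it remains constant, and $f'$ is continuous
throughout.
This proves~(\ref{fpp}).
Because $f'(\pi/2)=0$, it also holds for the extension of $f$ to $[0,\pi]$ by
$f(\pi-\theta)=f(\theta)$.

\smallskip
{\it 4. A touching curve.}
The derivative $\partial_y\kappa$ is locally bounded above, even near $wL=a^2$,
because the only nonsmooth factor $\sqrt{a^2-wL}$ arising from~(\ref{kappa}) is
decreasing.
Solutions starting at $\theta=0$ are therefore unique for increasing $\theta$
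and depend continuously on $f(0)$.
At the points where $Y/X$ is evaluated in the definition of $\kappa$, we have
$Y\le2bc\le1$ and $X\ge\mu$.
Hence $0\le dw/d\theta=x\kappa\le w$ along a solution.
The curve thus lies entirely below $\mathcal K$ if its initial value of $w$ is
small and entirely above $\mathcal K$ if this value is large.
By continuity, there is a solution such that $y\ge f(\theta)$ on $\mathcal K$,
with equality at some point $(\bar y,\bar\theta)\in\mathcal K$, where
$\bar\theta\le\pi/2$.

We take a worldline from the definition of $\mathcal K$ that passes through
this point at $\tau=0$, and we set $\bar\kappa=\kappa(\bar y,\bar\theta)$.
By~(\ref{fpp}), the function
$$
z=y-\bar y-\bar\kappa\,(\theta-\bar\theta)+\tfrac12(\theta-\bar\theta)^2
$$
is nonnegative along the worldline, and hence $z=\dot z=0$ at $\tau=0$.
Because $A^i$ is orthogonal to $u^i$, we have
$$
|A^i\partial_iz|\le\alpha\sqrt{\frac{1+(\partial_\theta z)^2}{\rho^2}+\dot z^2}.
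$$
From~(\ref{py}), (\ref{pth}), and~(\ref{basic}), we obtain, as $\tau\to0$,
$$
\rho^2\frac d{d\tau}(\rho^2\dot z)\le
-\gamma\mu V-rw-\bar\kappa c\,(hV+a^2s)+p_\theta^2
+\alpha\rho^3\sqrt{1+\bar\kappa^2}+o(1),
$$
where the right-hand side is evaluated at $\tau=0$.
We have $V\ge\rho^2+p_\theta^2$ and $\gamma\mu\ge1$.
Apart from the term $o(1)$, the right-hand side is therefore at most
$$
-\rho^2(X+\bar\kappa Y)+\alpha\rho^3\sqrt{1+\bar\kappa^2}
\le-(\alpha_*-\alpha)\,\rho^3\sqrt{1+\bar\kappa^2}<0,
$$
where we used~(\ref{claim}).
Hence $z<0$ for small $\tau>0$.
This contradiction proves the statement.

\medskip
The common bound in Statement~5 is given explicitly by~(\ref{Talpha}) for
$\alpha<1/(\sqrt2\,a)$.
For the remaining values $\alpha<\alpha_*$, the proof gives only its existence.

The limits of the threshold follow from~(\ref{alphastar}).
For $a\to0$, we have
$$
\mathcal A\ge\frac{\gamma\mu}\rho=\frac{1+o(1)}{2a\sin\theta\;k(1-k^2)},
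$$
with asymptotic equality in the equatorial plane.
Hence $\alpha_*=(3\sqrt3/4+o(1))/a$, and this value is reached asymptotically
by equatorial motion with $\Delta=a^2/3$.
For $a\to M$, relations~(\ref{alphaM}) and the continuity of $\mathcal A$ in
$a$ give $\alpha_*\to1/(\sqrt2\,M)$.
On the other hand, with $\sigma=w/r_H<1$, in the equatorial plane we have
$r\le r_H(1+\sigma)$ and $\gamma\ge1/(1-\sigma^2)$, so that
$$
r_H\,\mathcal A\Bigl(r,\frac\pi2\Bigr)\ge
\frac1{(1+\sigma)(1-\sigma^2)}+\frac\sigma{(1+\sigma)^2}
=1+\frac{\sigma^3}{(1+\sigma)^2(1-\sigma)}>1 .
$$
For an almost extreme black hole, the least acceleration is therefore attained
only outside the equatorial plane.

\end{document}
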